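\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\der}{{\rm d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\hD}{\hat{\mathsf{D}}}
\newcommand{\hS}{\hat{\mathsf{S}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{Span}}

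\begin{document}
\title{Einstein equations and para-CR structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Ted Newman proposed that space-time is the solution space of a pair of PDEs on the plane,
\be
z_{xx}=R(x,y,z,z_x,z_y,z_{xy})\quad\&\quad z_{yy}=T(x,y,z,z_x,z_y,z_{xy}),\label{pair}
\ee
and that the Einstein equations should be read off from $R$ and $T$. Hill and Nurowski \cite{HN} saw that such a pair is a para-CR structure of type $(3,2,1)$. They wrote down its conformal metric and two components of its Weyl tensor, and were stopped by the size of the formulae. What remained to complete the Newman programme, they said, was to express the Bach and the conformally Einstein conditions through $R$ and $T$.

We do this here. The idea is to regard each curvature tensor as \emph{one} function on the jet space, and to differentiate it only along the two foliations of the para-CR structure. The Bach tensor then takes two lines.

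The conformally Einstein condition leads to a question that goes back to Brinkmann \cite{Br}. How many derivatives of an $n$-dimensional metric must one know to tell whether it is conformal to an Einstein metric? If the Weyl tensor is generic, four are enough in every dimension \cite{GN}. We drop genericity and find the exact answer for every indefinite signature. It is $n+1$ in Lorentzian signature and in signature $(2,2)$, and $n+2$ in all the others.

The main results are in Sections \ref{sbach} and \ref{sein}: Theorem \ref{bach} gives the Bach condition, Theorem \ref{closed} and Corollary \ref{pdecor} give the conformally Einstein conditions, and Theorem \ref{order} gives the exact number of derivatives. Everything is smooth and local.

\section{To conformal metrics via PDEs}
\subsection{The para-CR structure of a system}
It costs nothing to start in dimension $n=m+2\geq 4$. Consider a system
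\be
z_{ij}=F_{ij}(x^1,\dots,x^m,z,p_1,\dots,p_m,s),\qquad p_i=z_i,\quad s=z_{12}=F_{12},\label{sys}
\ee
and its jet space $\cJ$, with coordinates $(x^i,z,p_i,s)$. Until Section \ref{sopt} a prime denotes $\partial_s$. We put
$$h_{ij}=F_{ij}',\qquad \Gamma^r_{ij}=\partial F_{ij}/\partial p_r .$$
We assume that $\det h\neq0$, and that the system is compatible, i.e. that there are \emph{commuting} total derivatives
$$D_i=\partial_{x^i}+p_i\partial_z+F_{ij}\partial_{p_j}+U_i\partial_s .$$
For $m=2$ this is (\ref{pair}), with $(x^1,x^2,p_1,p_2)=(x,y,p,q)$, $U_1=D_yR$ and $U_2=D_xT$. The assumptions then read $R_sT_s\neq1$ and $D_x^2T=D_y^2R$.

The distributions $H^+=\Span(D_i)$ and $H^-=\Span(\partial_s)$ form a para-CR structure of type $(n-1,n-2,1)$. The leaf space of $H^+$ is the solution space $M$, with projection $\pi:\cJ\to M$. Let $z=Z(x,a)$, $a\in M$, be the general solution. Every \emph{slice} $x={\rm const}$ of $\cJ$ is a copy of $M$, with coordinates $(z,p_i,s)$. Their differentials
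$$k=\der_aZ,\qquad k_i=\der_aZ_i,\qquad \nu=\der_aZ_{12}$$
form a frame of $\pi^*T^*M$. Differentiating in $x$ at fixed $a$ we get
\be
D_ik=k_i,\qquad D_jk_i=(F_{ij})_z\,k+\Gamma^r_{ij}k_r+h_{ij}\nu,\qquad D_i\nu\equiv U_i'\nu \mod k,k_r.\label{frame}
\ee

\begin{definition}
The system (\ref{sys}) is \emph{metric} if there is a metric $g$ on $M$ for which $k$ is null for every $x$.
\end{definition}

For $m=2$ this is expressed by Newman's metricity conditions $J_1\equiv J_2\equiv0$, see \cite{FKN} and \cite[\S8.2]{HN}. For larger $m$ see \cite{Ga}. The covector $k$ sweeps out an open piece of the null cone, so the conformal class of $g$ is unique. \emph{From now on all systems are metric.} Define
\be
b_i=\frac{2\Gamma^r_{ri}-D_i\log|\det h|-mU_i'}{m+2},\qquad w_i=b_i+U_i',\qquad H_i=b_i\partial_s-h_{ij}\partial_{p_j}.\label{bw}
\ee

\begin{lemma}\label{met}
The function $\mu=g^{-1}(k,\nu)$ does not vanish, and
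$$g^{-1}(k,k_i)=0,\quad g^{-1}(k_i,k_j)=-\mu h_{ij},\quad g^{-1}(k_i,\nu)=\mu b_i,\quad D_i\log|\mu|=w_i .$$
\end{lemma}
\begin{proof}
Differentiating $g^{-1}(k,k)=0$ twice gives the first two formulae. We have $\mu\neq0$ because $g$ is nondegenerate. Let the last two formulae define $b_i$ and $w_i$. Differentiating $\mu$ gives $w_i=b_i+U_i'$, and differentiating the second formula gives
$$D_lh_{ij}-\Gamma^r_{il}h_{rj}-\Gamma^r_{jl}h_{ri}+w_lh_{ij}+b_ih_{jl}+b_jh_{il}=0 .$$
The trace of this with $h^{ij}$ is (\ref{bw}).
\end{proof}

We choose the sign of $g$ so that $\mu>0$. The metrics in the class then correspond to the solutions $\mu$ of $D_i\log\mu=w_i$. We use $g$ to identify vectors with covectors, and put
$$X=\mu\partial_s,\qquad u=(\log\mu)' .$$
By Lemma \ref{met} and the definition of $D_i$,
\be
\pi_*X=k,\qquad \pi_*(\mu H_i)=k_i,\qquad [D_i,\partial_s]=H_i-w_i\partial_s,\qquad [D_i,X]=\mu H_i.\label{com}
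\ee

\subsection{Every conformal class occurs}
Hill and Nurowski asked for a justification of Newman's claim that his pairs produce all conformal classes. The claim is known \cite{FKaN,GKNP}. We include the short proof, since Section \ref{skerr} uses it.

\begin{proposition}\label{real}
Every conformal class of indefinite signature is locally the class of a metric system (\ref{sys}).
\end{proposition}
\begin{proof}
Take coordinates $(a^0,\dots,a^{m+1})$ in which, at the origin, $\der a^{m+1}$ is null and not orthogonal to $\der a^0$. For small $x$ solve the eikonal equation $g^{-1}(\der Z,\der Z)=0$ with $Z=a^{m+1}+x^ia^i$ on $a^0=0$. Then $k,k_1,\dots,k_m$ are independent and span $k^\perp$. Hence $\gamma_{ij}=g^{-1}(k_i,k_j)$ is nondegenerate, and after a linear change of $x$ we have $\gamma_{12}\neq0$. Since $g^{-1}(k,D_jk_i)=-\gamma_{ij}$, the functions $(Z,Z_i,Z_{12})$ are coordinates on $M$ for every $x$. Expressing $Z_{ij}$ in them gives (\ref{sys}), with $h_{ij}=\gamma_{ij}/\gamma_{12}$.
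\end{proof}

\section{The Ricci and the Weyl tensor}
Let $\nabla$ be the Levi-Civita connection of $g$, pulled back to $\cJ$. We write $\sP$ and $C$ for the Schouten and Weyl tensors, and introduce
$$L=h^{-1}h',\qquad \Sigma=h^{-1}h''-\tfrac32L^2,\qquad Q=\tfrac1{2m}\operatorname{tr}\Sigma .$$

\begin{lemma}\label{conn}
We have $\nabla_Xk=0$ and
$$2\nabla_Xk_i=\mu\,(L^r_i+u\delta^r_i)\,k_r+\mu\,(b_i'+w_i'-L^r_ib_r-D_iu-w_iu)\,k .$$
\end{lemma}
\begin{proof}
On a slice $k$ is a null gradient, so $\nabla_Xk=0$. Put $X_i=[D_i,X]$. The curvature of a pulled back connection vanishes on $D_i$. Therefore $\nabla_{X_i}k=-\nabla_Xk_i$, and since there is no torsion, $\pi_*[X,X_i]=2\nabla_Xk_i$. On the other hand
$$[X,X_i]=\mu^2\big(L^r_iH_r+uH_i+(b_i'-L^r_ib_r-H_i\log\mu)\,\partial_s\big).$$
Applying the third formula in (\ref{com}) to $\log\mu$ gives
\be
H_i\log\mu=D_iu+w_iu-w_i',\label{hlog}
\ee
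which finishes the proof.
\end{proof}

\begin{proposition}\label{tidal}
In the frame $k_i$ of $k^\perp/k$ the operator $C(\,\cdot\,,k)k$ has the matrix $\tfrac12\mu^2(\Sigma-2Q)$. Moreover
\be
\sP(k,k)=\mu^2\big(Q+\tfrac12u'+\tfrac14u^2\big).\label{ric}
\ee
In particular $g$ is Einstein iff $\sigma=\sqrt\mu$ satisfies the linear system
\be
D_i\sigma=\tfrac12w_i\sigma,\qquad \sigma''+Q\sigma=0.\label{nsf}
\ee
\end{proposition}
\begin{proof}
By Lemma \ref{conn} the shape operator $\nabla k$ on $k^\perp/k$ has the matrix $A=-\tfrac12\mu(L+u)$, and the connection matrix along $X$ is $-A$. The Riccati equation therefore says that the tidal operator of the Riemann tensor is
$$-X(A)-A^2=\mu^2\big(\tfrac12\Sigma+\tfrac12u'+\tfrac14u^2\big).$$
Its trace is $m\,\sP(k,k)$, and its trace-free part is $C(\,\cdot\,,k)k$. Finally, a quadratic form which vanishes on an open piece of the null cone is pure trace.
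\end{proof}

The system (\ref{nsf}) is the null surface formulation of Frittelli, Kozameh and Newman \cite{FKN}. The description of tidal curvature by the matrix Schwarzian $\Sigma$ is familiar from Jacobi curves and plane waves, see e.g. \cite{HS}. The problem is to \emph{eliminate} $\sigma$ from (\ref{nsf}).

For the pair (\ref{pair}), a multiplication of $2\times2$ matrices shows that
\be
h\Sigma\equiv\frac{1}{2(1-R_sT_s)}\begin{pmatrix}K_1&0\\0&K_2\end{pmatrix}\mod h,\label{kk}
\ee
where
$$K_1=2R_{sss}(1-R_sT_s)+3R_{ss}(R_sT_s)_s,\qquad K_2=2T_{sss}(1-R_sT_s)+3T_{ss}(R_sT_s)_s$$
are the two functions found in \cite{HN}. We shall see that they determine the whole Weyl tensor.

\section{The Bach condition}\label{sbach}
In this section $n=4$. Mason \cite{Ma} and Iriondo, Kozameh and Rojas \cite{IKR} showed that the Bach equation is a single scalar condition on the null surfaces. In \cite{IKR} this condition is computed to second order of perturbation theory. The Cartan connection of the pair was constructed in \cite{GKNP}. We want the exact formula.

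\subsection{Two operators}
Choose $v=(v^1,v^2)$ and $\tilde v$ with
$$h(v,v)=h(\tilde v,\tilde v)=0,\qquad h(v,\tilde v)=1 .$$
For example, one can take $v=(1+\sqrt{1-R_sT_s},\,-R_s)$. In the Lorentzian case $v$ and $\tilde v$ are complex. Put $V=v^iD_i$, and define functions $w,\chi,\beta,e,t,\psi$ on $\cJ$ by
\be
\begin{aligned}
&w=v^iw_i,&&\chi=-(v^1)^2R_z-(v^2)^2T_z,\\
&\beta\,v^r=V(v^r)+\Gamma^r_{ij}v^iv^j,&&e\,v=v'+\tfrac12Lv,\\
&t=\tfrac12v^i(b_i'+w_i'-L^r_ib_r),\qquad&&\psi=\frac{K_1(\tilde v^1)^2+K_2(\tilde v^2)^2}{4(1-R_sT_s)}.
\end{aligned}\label{coef}
\ee
The definitions of $\beta$ and $e$ make sense. Indeed, $k_V=v^ik_i$ is null, so it is orthogonal to $\nabla_Vk_V$ and $\nabla_Xk_V$. By (\ref{frame}) and Lemma \ref{conn} the two right hand sides are then $h$-orthogonal to $v$, hence proportional to $v$.

Every function below carries a \emph{weight} $(j,l)$, and weights add under products. For $f$ of weight $(j,l)$ we set
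$$\sD f=(V-j\beta+lw)f,\qquad \sS f=f'-jef .$$
These have weights $(j+1,l)$ and $(j,l+1)$, respectively. The weights of the basic functions are
$$\psi:(-2,1),\qquad Q:(0,2),\qquad \chi:(2,0),\qquad t:(1,1),\qquad u:(0,1).$$
Finally we put
\be
\kappa=2\sD t+\sS\chi,\qquad \delta_df=(d+1)\,\sS\sD f-d\,\sD\sS f-d(d+1)\,tf .\label{delta}
\ee
Apart from $u$, all these objects are explicit differential expressions in $R$ and $T$.

\subsection{Their meaning}
Fix a metric in the class, and let $\varepsilon=\mu(e+\tfrac12u)$ and $\tau=\mu(t-\tfrac12\sD u)$. By (\ref{frame}) and Lemma \ref{conn},
\be
\nabla_Vk=k_V,\quad\nabla_Vk_V=\beta k_V-\chi k,\quad \nabla_Xk=0,\quad\nabla_Xk_V=\varepsilon k_V+\tau k.\label{four}
\ee

\begin{lemma}\label{ident}
The function $u$ satisfies
\be
\sD^2u+\chi u=\kappa.\label{uk}
\ee
At a point where $f=D_1f=D_2f=0$ we have
\be
\sD^2\sS f-2\,\sD\sS\sD f+\sS\sD^2f=-\chi\,\sS f.\label{serre}
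\ee
\end{lemma}
\begin{proof}
Let $Y=[V,X]$. As in Lemma \ref{conn},
$$\pi_*Y=k_V,\qquad \pi_*[X,Y]=2\varepsilon k_V+2\tau k,\qquad [V,Y]\equiv\beta Y-\chi X\mod H^+ .$$
Project the Jacobi identity $[V,[X,Y]]=[X,[V,Y]]$ to $M$, and take the coefficient of $k$ in the frame $(k,k_1,k_2,\nu)$. The $H^+$ part of $[V,Y]$ does not contribute, by (\ref{com}). We get $2V\tau-2\varepsilon\chi=2\beta\tau-X\chi$, which is (\ref{uk}).

Next let $y=Y/\mu=[V,\partial_s]+w\partial_s$. On functions of any weight, $\sD\sS-\sS\sD$ equals $y+eV$ plus a term of order zero. So, modulo $H^+$ and terms of order zero, the operator on the left of (\ref{serre}) is $[V,y]+(w-\beta)y\equiv-\chi\partial_s$.
\end{proof}

The plane spanned by $k$ and $k_V$ is totally null. We can therefore write, in complex 2-spinors,
$$k=o\otimes\tilde o,\qquad k_V=\iota\otimes\tilde o,$$
where $(o,\iota)$ is a normalized spin frame. Equations (\ref{four}) become
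\begin{align*}
&\nabla_Vo=\iota-\tfrac12\beta o,&&\nabla_V\iota=\tfrac12\beta\iota-\chi o,&&\nabla_V\tilde o=\tfrac12\beta\tilde o,\\
&\nabla_Xo=-\tfrac12\varepsilon o,&&\nabla_X\iota=\tfrac12\varepsilon\iota+\tau o,&&\nabla_X\tilde o=\tfrac12\varepsilon\tilde o.
\end{align*}

A symmetric spinor field $G$ on $M$, with $d$ unprimed and $d+2j$ primed indices, defines a function $G=G(o^d)$ on $\cJ$. Here and below all primed slots are filled with $\tilde o$. Put $\hD=V-j\beta$ and $\hS=X-j\varepsilon$, where again $\hD$ raises $j$ by one. The Leibniz rule gives
\be
\begin{aligned}
&\hD G=d\,G(o^{d-1}\iota),\qquad \hD^2G+d\chi G=d(d-1)\,G(o^{d-2}\iota^2),\\
&\hD\hS G=(\nabla_{\iota\tilde o}G)(o^d)+d\,(\nabla_{o\tilde o}G)(o^{d-1}\iota),\\
&\hS\hD G=d\,(\nabla_{o\tilde o}G)(o^{d-1}\iota)+d\,\tau G .
\end{aligned}\label{leib}
\ee
Consequently
$$\hat\delta_dG:=(d+1)\hS\hD G-d\,\hD\hS G-d(d+1)\tau G=d\big((\nabla_{o\tilde o}G)(o^{d-1}\iota)-(\nabla_{\iota\tilde o}G)(o^d)\big).$$
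Up to the factor $\pm d$, this is the function defined by the symmetrized \emph{divergence} $\nabla^A{}_{A'}G_{A\dots}$.

If $G=\mu^lf$ with $f$ of weight $(j,l)$, then $\hD G=\mu^l\sD f$ and $\hS G=\mu^{l+1}(\sS f+(l-\tfrac j2)uf)$. Hence
\be
\hat\delta_dG=\mu^{l+1}\Big(\delta_df+\big(l-\tfrac j2-\tfrac{d+1}2\big)\big(u\,\sD f-d\,f\,\sD u\big)\Big).\label{hat}
\ee

\begin{proposition}\label{weyl}
Let $\psi_0=\psi$ and $(4-i)\psi_{i+1}=\sD\psi_i+i\chi\psi_{i-1}$ for $i=0,\dots,3$. The unprimed Weyl spinor, suitably normalized, has the components $\Psi(o^{4-i}\iota^i)=\mu\psi_i$. The other half of the Weyl tensor is obtained by exchanging $v$ and $\tilde v$. The class is conformally flat iff $K_1\equiv K_2\equiv0$.
\end{proposition}
\begin{proof}
The vector $\tilde k=\mu^{-1}\tilde v^ik_i$ is null and orthogonal to $k$, and $g(k_V,\tilde k)=-1$. So $\tilde k=o\otimes\tilde\iota$, where the skew product of $\tilde o$ and $\tilde\iota$ is a universal constant. Thus $\Psi(o^4)$ is a constant multiple of $g(\tilde k,C(\tilde k,k)k)$. By Proposition \ref{tidal} and (\ref{kk}) this equals $-\mu\psi$. The recursion follows from the formulae for $\nabla_Vo$ and $\nabla_V\iota$. Both halves vanish iff the matrix in (\ref{kk}) is proportional to $h$. As $h_{12}=1$, it is then zero.
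\end{proof}

\subsection{The Bach tensor}
\begin{theorem}\label{bach}
Define
\be
\begin{aligned}
\cB={}&\delta_3\delta_4\psi+2\kappa\,\sS\psi+5\psi\,\sS\kappa\\
&+6\psi\,(\sD^2Q+2\chi Q)-3\,\sD Q\,\sD\psi+Q\,(\sD^2\psi+4\chi\psi).
\end{aligned}\label{B}
\ee
The Bach tensor $B$ of any metric in the class of the pair (\ref{pair}) satisfies $B(k,k)=c_0\,\mu^3\cB$, with a universal constant $c_0\neq0$. The class is Bach flat iff $\cB\equiv0$.
\end{theorem}
\begin{proof}
Let $\Phi=\sP(k,k)$, and put
$$\{\Phi,\Psi\}=12\Psi(\hD^2\Phi+2\chi\Phi)-6\,\hD\Phi\,\hD\Psi+2\Phi(\hD^2\Psi+4\chi\Psi).$$
We use the same bracket, with $\sD$ in place of $\hD$, for weighted functions. By (\ref{leib}), $\{\Phi,\Psi\}$ is a constant multiple of $\Phi^{CD}{}_{A'B'}\Psi_{ABCD}$ evaluated on $k\otimes k$.

The Bach spinor is a nonzero multiple of $(\nabla^C{}_{A'}\nabla^D{}_{B'}+\Phi^{CD}{}_{A'B'})\Psi_{ABCD}$, see \cite[\S6.8]{PR}. Therefore
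$$B(k,k)=c_0\big(\hat\delta_3\hat\delta_4\Psi+c\,\{\Phi,\Psi\}\big)$$
for universal constants $c_0\neq0$ and $c$. The value of $c$ will come out of the calculation. By conformal covariance of $B$, the function $\mu^{-3}B(k,k)$ is the same for all metrics in the class.

Fix a point of $\cJ$. Multiplying $\mu$ by ${\rm e}^\phi$, with $\phi$ a function on $M$, adds $k(\phi)$ to $\mu u$ and $k_i(\phi)$ to $D_i(\mu u)$, up to the common factor ${\rm e}^\phi$. So we may choose the metric in such a way that $u=D_1u=D_2u=0$ at our point. Put $W=u\,\sD\psi-4\psi\,\sD u$. By (\ref{hat}),
\be
\hat\delta_4\Psi=\mu^2\big(\delta_4\psi-\tfrac12W\big).\label{cotton}
\ee
Using (\ref{hat}) once more we find, at our point,
$$\hat\delta_3\hat\delta_4\Psi=\mu^3\big(\delta_3\delta_4\psi-\tfrac12\delta_3W\big).$$

Equation (\ref{uk}) gives, everywhere,
\be
\sD W=u\,(\sD^2\psi+4\chi\psi)-3\,\sD u\,\sD\psi-4\kappa\psi .\label{dw}
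\ee
At our point $W=0$, and
\begin{align*}
\sS\sD W&=\sS u\,(\sD^2\psi+4\chi\psi)-3\,\sS\sD u\,\sD\psi-4\,\sS(\kappa\psi),\\
\sD\sS W&=\sD\sS u\,\sD\psi+\sS u\,\sD^2\psi-4\kappa\,\sS\psi-4\,\sS\sD u\,\sD\psi-4\psi\,\sD\sS\sD u .
\end{align*}
By Lemma \ref{ident} we also have $2\,\sD\sS\sD u=\sD^2\sS u+\sS\kappa$ there. Combining these three equations,
$$\delta_3W=4\,\sS\sD W-3\,\sD\sS W=\tfrac12\{\sS u,\psi\}-4\kappa\,\sS\psi-10\,\psi\,\sS\kappa .$$
Now use (\ref{ric}), and note that $\{u^2,\psi\}$ vanishes at our point. The result is
$$\mu^{-3}\big(\hat\delta_3\hat\delta_4\Psi+c\,\{\Phi,\Psi\}\big)=\cB+\big(c-\tfrac12\big)\mu^{-3}\{\Phi,\Psi\}.$$

We are still free to choose the second derivatives of $\phi$, and hence the trace-free Schouten tensor at the point. This changes $\{\Phi,\Psi\}$ when $\Psi\neq0$, but it changes neither $\cB$ nor the left hand side. Hence $c=\tfrac12$, and the formula is proved. Since $B$ is trace-free, it vanishes iff $B(k,k)\equiv0$.
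\end{proof}

\begin{remark}
Linearize at $z_{xx}=z_{yy}=0$, with $v=(0,1)$. Then $\psi=\tfrac12R_{sss}$, and only $\delta_3\delta_4\psi$ survives in (\ref{B}). Commuting $D_y$ with $\partial_s$ turns it into $\tfrac12\partial_s^5D_y^2R$. This agrees with the linearized equation of \cite{Ma,IKR}.
\end{remark}

\section{The conformally Einstein conditions}\label{sein}
\subsection{Closed formulae away from type $N$}
We keep $n=4$, and put
$$\Delta=4\psi\,(\sD^2\psi+4\chi\psi)-3(\sD\psi)^2=48(\psi_0\psi_2-\psi_1^2).$$
This is the Hessian of the quartic $\Psi$. It vanishes along a leaf of $H^+$ only if $\Psi$ is zero or of Petrov type $N$. Where $\Delta\neq0$ we define
\be
u_0=\frac{8\psi\,\sD\delta_4\psi-6\,\sD\psi\;\delta_4\psi+16\kappa\psi^2}{\Delta},\label{u0}
\ee
and a 1-form $\vartheta$ on $\cJ$ by
\begin{align*}
&\vartheta(D_i)=w_i,\qquad\vartheta(\partial_s)=u_0,\qquad\vartheta(H_i)=D_iu_0+w_iu_0-w_i',\\
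&\vartheta(\partial_z)=(w_1)_p-(D_x+R_p)\,\vartheta(\partial_p)-(U_1)_p\,u_0 .
\end{align*}

\begin{theorem}\label{closed}
Near a point at which $\Delta\neq0$, the class of the pair (\ref{pair}) contains an Einstein metric iff
$$\der\vartheta=0\qquad\&\qquad u_0'+\tfrac12u_0^2+2Q=0 .$$
The Einstein metric is then unique up to a constant factor, and is given by $\mu=\exp\int\vartheta$.
\end{theorem}
\begin{proof}
The Weyl tensor of an Einstein metric is divergence-free. By (\ref{cotton}) this gives $W=2\delta_4\psi$, and hence $\sD W=2\,\sD\delta_4\psi$. By (\ref{dw}),
$$4\psi\,\sD W-3W\,\sD\psi=u\Delta-16\kappa\psi^2,$$
so $u=u_0$. Equation (\ref{hlog}) and the bracket $[\partial_p,D_x]=\partial_z+R_p\partial_p+(U_1)_p\partial_s$ now show that $\der\log\mu=\vartheta$. The second condition is (\ref{ric}).

Conversely, if both conditions hold, then $\sigma=\exp\tfrac12\int\vartheta$ solves (\ref{nsf}). That system is linear and real, so the real or the imaginary part of $\sigma$ is a nonvanishing real solution.
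\end{proof}

Recovering the conformal factor from the divergence of the Weyl tensor is an old device \cite{Sz,KNT}. It fails when both halves of the Weyl tensor are of type $N$ or zero, as they are in the examples of \cite{HN}. To cover all pairs we must do without it.

\subsection{No genericity, any dimension}
In four Lorentzian dimensions the conformally Einstein problem has been treated one Petrov type at a time \cite{Sz,KNT,Wu,CMW}. Half flat metrics are studied in \cite{DT,Moy}. In higher dimensions the sharp obstructions of Listing \cite{Li} and of Gover and Nurowski \cite{GN} need a generic Weyl tensor. The weakest assumption is that of \cite{GN}, namely that $C_{abcd}\eta^d=0$ only for $\eta=0$. Degenerate Weyl tensors are considered in \cite{Alt,GHV}.

\begin{definition}
A metric is \emph{conformally Einstein to order $N$} at a point if the $N$-jet of some metric in its class solves the Einstein equations there. This means that the trace-free Ricci tensor and its derivatives up to order $N-2$ vanish at the point.
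\end{definition}

\begin{theorem}\label{order}
Consider metrics of a fixed indefinite signature in dimension $n\geq4$. Put
$$N=\begin{cases}n+1&\text{in Lorentzian signature and in signature }(2,2),\\ n+2&\text{in all other indefinite signatures.}\end{cases}$$
\begin{itemize}
\item[(a)] A metric is locally conformal to an Einstein metric on an open dense set iff it is conformally Einstein to order $N$ at the points of a dense set.
\item[(b)] There is a real analytic metric which is conformally Einstein to order $N-1$ at every point, but is not conformal to an Einstein metric on any open set.
\end{itemize}
\end{theorem}

We use the standard tractor bundle $\cT$ of \cite{BEG}. Given a metric in the class, its sections are triples $I=(\sigma,\eta_b,\rho)$. The connection preserves the form $2\sigma\rho+\eta_b\eta^b$. The connection and its curvature are
\begin{align*}
\nabla_aI&=\big(\nabla_a\sigma-\eta_a,\ \nabla_a\eta_b+\rho g_{ab}+\sigma\sP_{ab},\ \nabla_a\rho-\sP_{ab}\eta^b\big),\\
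\Omega_{ab}I&=\big(0,\ C_{ab}{}^c{}_d\,\eta^d+\sigma A^c{}_{ab},\ -A_{dab}\,\eta^d\big),
\end{align*}
where $A_{cab}=2\nabla_{[a}\sP_{b]c}$. If $I\neq0$ is parallel, then $\sigma\neq0$ on an open dense set, and $\sigma^{-2}g$ is Einstein there. We put $\bbX=(0,0,1)$, so that $\sigma=\langle I,\bbX\rangle$.

\begin{proof}[Proof of Theorem \ref{order}(a)]
One implication is trivial. For the other, let $E_j\subset\cT$ be the common kernel of $\Omega,\nabla\Omega,\dots,\nabla^j\Omega$. It is enough to work on a connected open set on which $E_0,\dots,E_n$ have constant rank. We may also assume that $C\neq0$ there, since conformally flat open sets need no proof.

For a section $I$ of $E_j$, the Leibniz rule shows that $\nabla I$ has values in $E_{j-1}$. It has values in $E_j$ exactly when $I\in E_{j+1}$. So if $E_j=E_{j+1}$, then $E_j$ is a parallel subbundle on which the curvature vanishes. It suffices to find $j$ with $E_j=E_{j+1}\neq0$.

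{\bf Step 1.} \emph{$E_{N-3}$ contains an element with $\sigma\neq0$.}
Take a point where the metric is conformally Einstein to order $N$, and use the metric that the definition provides. Let $\mathsf J=\sP^a{}_a$. By the contracted Bianchi identity, $\der\mathsf J$ and $A$ vanish at the point with their derivatives up to order $N-3$. For $I=(1,0,-\mathsf J/n)$ the same is then true of $\nabla I$ and of $\Omega I=(0,A,0)$. Hence $I\in E_{N-3}$ at the point.

{\bf Step 2.} \emph{$d:=\rank E_0\leq n$, and $d\leq n-1$ in Lorentzian signature.}
At a given point let $c$ be the codimension of the kernel of $\eta\mapsto C_{abcd}\eta^d$. An element of $E_0$ with $\sigma=0$ has $\eta$ in this kernel, so $d\leq n+2-c$. Clearly $c\geq2$. If $c=2$, then $C=\pm(\omega_1\wedge\omega_2)\otimes(\omega_1\wedge\omega_2)$ for two covectors $\omega_1,\omega_2$. This tensor is trace-free only if they span a totally null plane, which is impossible in Lorentzian signature.

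{\bf Step 3.} \emph{Either $E_1=E_2$, or $\rank E_1\leq d-2$.}
The bundle $E_1$ is the kernel of the second fundamental form
$$II:E_0\to\operatorname{Hom}(TM,\cT/E_0).$$
We have $\bbX\in E_0$ and $\nabla_\xi\bbX=(0,\xi,0)$. So $II(\bbX)$ has rank at least $c\geq2$, and in particular $\bbX\notin E_1$. Suppose that $\rank E_1=d-1$. For a section $I$ of $E_1$ we then have $\nabla I\equiv\alpha\otimes\bbX$ modulo $E_1$, for some 1-form $\alpha$. Differentiating again,
$$0=\Omega I\equiv-\alpha\wedge II(\bbX)\mod E_0 .$$
As $II(\bbX)$ has rank at least two, $\alpha=0$. So $E_1$ is parallel.

{\bf Step 4.}
Suppose that $E_j\neq E_{j+1}$ whenever $E_j\neq0$. By Step 1, $E_1\neq0$. By Step 3, $\rank E_1\leq d-2$, and therefore $E_{d-1}=0$. Comparing with Step 1 gives $N-3\leq d-2$, i.e. $N\leq d+1$. By Step 2 this is impossible, except in signature $(2,2)$ with $d=4$. In that case $E_2\neq0$, so that $\rank E_1=2$.

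{\bf Step 5.}
In this last case $c=2$. The bundle $E_0^\perp$ has rank two and lies in $\bbX^\perp$. It contains the image of $\Omega$, so it projects isomorphically onto the totally null plane of Step 2 in $\bbX^\perp/\bbX=TM$. Thus $E_0^\perp$ is totally null, and $E_0^\perp\subset E_0$.

Let $I_1,I_2$ be a frame of $E_0^\perp$, and put $\varphi=\langle\nabla I_1,I_2\rangle=-\langle\nabla I_2,I_1\rangle$. Identify $\cT/E_0$ with the dual of $E_0^\perp$. Since $\langle\nabla I_1,I_1\rangle=\langle\nabla I_2,I_2\rangle=0$, every element of $II(E_0^\perp)$ is $\varphi$ times a vector, and so has rank at most one. If $\varphi\neq0$ at some point, then $II(I_1)$, $II(I_2)$ and $II(\bbX)$ are independent there, contradicting $\rank E_1=2$. So $\varphi=0$, and $E_1=E_0^\perp\subset\bbX^\perp$. This contradicts Step 1.
\end{proof}

\subsection{The order cannot be lowered}\label{sopt}
In this subsection the letters $u,v,x,a,b,c,t$ are used afresh, and a prime denotes $\der/\der u$. The examples are Kundt waves on a Bertotti--Robinson background. For such waves in dimension four see \cite{PO}.

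\begin{proof}[Proof of Theorem \ref{order}(b)]
Let $\gamma$ be the metric of the quadric $x\cdot x=1$ in $\bbR^{m+1}$, where the scalar product has signature $(r,r^*)$. Consider
$$g=2\,\der u\,\der v+\big(G(u,x)-v^2\big)\der u^2+\gamma,$$
which has signature $(r,r^*+1)$. Apart from those of $\gamma$, its nonzero Christoffel symbols are
$$\Gamma^u_{uu}=v,\quad\Gamma^v_{uv}=-v,\quad\Gamma^v_{uu}=\tfrac12G_u-v(G-v^2),\quad\Gamma^v_{ui}=\tfrac12G_i,\quad\Gamma^i_{uu}=-\tfrac12G^i .$$
Its Schouten tensor is $\sP=\gamma-\tfrac12g-\tfrac1{2m}(\triangle_\gamma G)\,\der u^2$.

The trace-free Schouten tensor of $\sigma^{-2}g$ is $\sigma^{-1}$ times the trace-free part of $\nabla\nabla\sigma+\sigma\sP$. Consider the equation $\nabla\nabla\sigma+\sigma\sP=\lambda g$. Its $vv$, $vi$ and $ij$ components say that $\sigma=a(u)v+a_0(u)+b(u)\cdot x$, with $b(u)\in\bbR^{m+1}$, and that $2\lambda=av+a_0-b\cdot x$. Its $uv$ component then says that $a_0=a'$. So
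\be
\sigma=av+a'+b\cdot x.\label{ans}
\ee

We take $G=G_0(x)+G_1(u,x)$, where $G_0$ and $G_1$ are harmonic functions on a cone in $\bbR^{m+1}$, homogeneous of degrees $0$ and $1$. Then $\triangle_\gamma G=-mG_1$. Write $\partial_b$ for the ambient derivative in the direction $b$, and $\der_x$ for the differential along the quadric. For $\sigma$ as in (\ref{ans}), the two remaining kinds of components give
\be
\begin{aligned}
\nabla\nabla\sigma+\sigma\sP-\lambda g={}&2\,\der u\;\der_x\big(b'\cdot x-\tfrac12aG\big)\\
&+\Big(a'''+\tfrac12\partial_bG-a'G_0+(\partial_u-v)\big(b'\cdot x-\tfrac12aG_1\big)\Big)\der u^2 .
\end{aligned}\label{res}
\ee

Now choose a plane $\Lambda\subset\bbR^{m+1}$ and a function $f(x)$ in one of two ways:
\begin{itemize}
\item[(I)] $r\geq2$, $\Lambda$ is a positive definite plane with orthonormal coordinates $x^1,x^2$, and $f=\arctan(x^2/x^1)$, which has degree $0$;
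\item[(II)] $r,r^*\geq2$, $\Lambda$ is a totally null plane with basis $\ell_1,\ell_2$, and $f=(\ell_1\cdot x)^2/(\ell_2\cdot x)$, which has degree $1$.
\end{itemize}
Up to the sign of $g$, case (I) includes the Lorentzian signature and $(2,2)$, and case (II) covers all the other indefinite signatures. In both cases $f$ is harmonic, and is not affine on any open subset of the quadric. Moreover $\partial_bf$ vanishes if $b\in\Lambda^\perp$, and is nonconstant on every such subset otherwise.

Let $c(u)$ be a polynomial curve in $\bbR^{m+1}$ whose projection to $\bbR^{m+1}/\Lambda$ is $(1,u,\dots,u^{m-2})$ in some basis. We put
$$G=f(x)+c(u)\cdot x .$$

\emph{The metric is nowhere conformally Einstein.} Suppose that (\ref{res}) vanishes on an open set. Since $f$ is not affine, the first line gives $a=0$ and $b'=0$. The second line gives $\partial_bf+b\cdot c(u)=0$. Hence $b\in\Lambda^\perp$ and $b\cdot c(u)\equiv0$. So $b=0$, and $\sigma=0$.

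\emph{The metric is conformally Einstein to order $N-1$.} Fix a point $(u_0,v_0,x_0)$, and put $t=u-u_0$. The space $\Lambda^\perp$ is dual to $\bbR^{m+1}/\Lambda$ and has dimension $m-1$. Up to scale it contains exactly one vector $b_0\neq0$ with $b_0\cdot c(u)=O(t^{m-2})$. We restrict $g$ to the open set of points at which $b_0\cdot x_0\neq0$.

In case (II) write $f=\ell\cdot x+f_2$, where $\ell\in\Lambda$ is the ambient gradient of $f$ at $x_0$. By Euler's identity, $f_2$ vanishes to second order at $x_0$. Define $a$ and $b$ by the linear ODEs
\begin{align*}
\text{(I)}\qquad&b'=\tfrac12ac,&&a'''=f(x_0)\,a'-\tfrac12b\cdot c,\\
\text{(II)}\qquad&b'=\tfrac12a(c+\ell),&&a'''=-\tfrac12b\cdot(c+\ell),
\end{align*}
with $a=a'=a''=0$ and $b=b_0$ at $u_0$. Then $\sigma\neq0$ at our point. The only forcing term in the equations for $a$ and $b-b_0$ is $-\tfrac12b_0\cdot c=O(t^{m-2})$, so
$$a=O(t^{m+1}),\qquad b-b_0=O(t^{m+2}).$$
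The right hand side of (\ref{res}) reduces to
\begin{align*}
\text{(I)}\qquad&-a\,\der u\,\der_xf+\big(\tfrac12\partial_{b-b_0}f-a'(f-f(x_0))\big)\der u^2,\\
\text{(II)}\qquad&-a\,\der u\,\der_xf_2+\tfrac12\big(\partial_{b-b_0}f_2-(\partial_u-v)(af_2)\big)\der u^2 .
\end{align*}
At our point the first expression vanishes with its derivatives up to order $m=n-2$, and the second with its derivatives up to order $m+1=n-1$. So $g$ is conformally Einstein to order $n$ in case (I), and to order $n+1$ in case (II).
\end{proof}

\begin{example}
In four Lorentzian dimensions case (I) is the metric
$$g=2\,\der u\,\der v+(\phi+\cos\theta-v^2)\,\der u^2+\der\theta^2+\sin^2\theta\,\der\phi^2,\qquad 0<\theta<\tfrac\pi2 .$$
Every one of its $4$-jets is conformally Einstein. In particular it is Bach flat. Yet it is nowhere conformally Einstein.
\end{example}

\begin{remark}
Except in signature $(2,2)$, the proof of (a) used only that $E_{N-3}\neq0$. The criterion is then the vanishing of all the maximal minors of
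$$(\Omega,\nabla\Omega,\dots,\nabla^{N-3}\Omega):\cT\to\textstyle\bigoplus_j\bigotimes^{j+2}T^*M\otimes\cT .$$
For a generic Weyl tensor, \cite{GN} gives such a criterion with $(\Omega,\nabla\Omega)$. That \emph{some} finite number of derivatives suffices on a dense open set is a standard fact about linear connections. What is new is the exact number, and the fact that it is unbounded as $n$ grows. Our examples use null directions, and we do not know the exact number in Riemannian signature.
\end{remark}

\subsection{Back to the PDEs}
We return to the system (\ref{sys}). Fix a point of $\cJ$, and a polynomial $f$ of degree at most $N$ in $(z,p_i,s)$. Let $\sigma$ be the solution of $D_i\sigma=\tfrac12w_i\sigma$ which equals $f$ on the slice through the point. Let $\partial^\alpha$ denote derivatives in $(z,p_i,s)$, and consider the values at the point of
\be
\partial^\alpha D^\beta(\sigma''+Q\sigma),\qquad|\alpha|\leq N-2,\quad|\beta|\leq4.\label{lin}
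\ee
These are linear forms in the coefficients of $f$. No equation has to be solved to write them down, since one only commutes the $D_i$ to the right and replaces $D_i\sigma$ by $\tfrac12w_i\sigma$. Their coefficients are thus explicit differential expressions in $F_{ij}$.

\begin{corollary}\label{pdecor}
The class of a metric system (\ref{sys}) is locally conformally Einstein on an open dense set iff, at a dense set of points of $\cJ$, the value of $f$ at the point is not a linear combination of the forms (\ref{lin}). For the pair (\ref{pair}) one takes $N=5$, in both signatures and for all Petrov types. In no dimension and signature can $N$ be lowered.
\end{corollary}
\begin{proof}
The condition says that the forms (\ref{lin}) have a common zero $f$ which is positive at the point. For $\mu=\sigma^2$ we have $\sigma''+Q\sigma=\sigma\mu^{-2}\sP(k,k)$, by (\ref{ric}).

The $x^i$ are coordinates on the projectivized null cone. In stereographic coordinates on this quadric, a quadratic form becomes a polynomial of degree at most $4$. So the map sending the trace-free part of $\sP$ to $(D^\beta\sP(k,k))_{|\beta|\leq4}$ is an injective bundle map over the slice. Hence (\ref{lin}) vanishes iff the $N$-jet of the metric defined by $\mu$ is Einstein. Now apply Theorem \ref{order} and Proposition \ref{real}.
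\end{proof}

\section{An example of conformally Einstein pairs which are not $pp$-waves}\label{skerr}
For $R=r(s)$ and $T=t(s)$ we have $w_i=0$ and $Q=Q(s)$. The system (\ref{nsf}) is then solved by a function of $s$ alone, which explains the Ricci flat plane waves of \cite{HN}. Hill and Nurowski asked for conformally Einstein pairs of any other kind. Proposition \ref{real} turns Carter's separation of variables \cite{Ca} into such pairs.

Take the Kerr--NUT--(anti) de Sitter metrics. They are Einstein, and their inverse is conformal to
$$\mathcal Q\,\partial_r^2+\mathcal P\,\partial_\varrho^2+\frac{(\varrho^2\partial_\tau-\partial_\phi)^2}{\mathcal P}-\frac{(r^2\partial_\tau+\partial_\phi)^2}{\mathcal Q},$$
where
$$\mathcal Q=c_0+c_1r+c_2r^2+c_4r^4,\qquad\mathcal P=c_0+c_3\varrho-c_2\varrho^2+c_4\varrho^4$$
and the $c_i$ are constants. Put
$$A=(r^2+x)^2-y\mathcal Q,\qquad B=y\mathcal P-(\varrho^2-x)^2 .$$
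Where $A,B>0$ and $\mathcal P\mathcal Q\neq0$, the eikonal equation is solved by
$$Z=\tau+x\phi+\int\frac{\sqrt A}{\mathcal Q}\,\der r+\int\frac{\sqrt B}{\mathcal P}\,\der\varrho .$$
Differentiating in $x$ and $y$, with fixed lower limits of integration, we obtain
\begin{align*}
q&=-\tfrac12\int A^{-1/2}\der r+\tfrac12\int B^{-1/2}\der\varrho,\\
s&=\tfrac12\int(r^2+x)A^{-3/2}\der r-\tfrac12\int(\varrho^2-x)B^{-3/2}\der\varrho,\\
R&=-y\int A^{-3/2}\der r-y\int B^{-3/2}\der\varrho,\\
T&=-\tfrac14\int\mathcal QA^{-3/2}\der r-\tfrac14\int\mathcal PB^{-3/2}\der\varrho .
\end{align*}
The Jacobian of $(q,s)$ with respect to $(r,\varrho)$ is $\tfrac14(AB)^{-3/2}\big((\varrho^2-x)A-(r^2+x)B\big)$. Where it does not vanish, the first two equations determine $r$ and $\varrho$. The last two then give $R$ and $T$ as functions of $(x,y,q,s)$.

By construction this pair is compatible and metric, and its class is the Kerr--NUT--(anti) de Sitter class. If $(c_1,c_3)\neq(0,0)$, the class is of Petrov type $D$, so it contains no $pp$-wave.

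\end{document}
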